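\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand\theMainTheorem{\Alph{MainTheorem}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\Sym{\mathfrak S}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\hi{\hat\imath}
\newcommand\hj{\hat\jmath}
\newcommand\eps{\varepsilon}
\newcommand\sh[1]{^{\langle#1\rangle}}

\title[Braid defects and quiver Hecke algebras]
  {Braid defects and deformed cyclotomic quiver Hecke algebras of type $A$}
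\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C30}
\keywords{Cyclotomic Hecke algebras, KLR algebras, braid relations}

\begin{document}

\begin{abstract}
Hu and Mathas proved that, over suitable rings, the cyclotomic Hecke
algebras of type~$A$ are presented by a deformation of the KLR relations.
This paper gives a short and self-contained proof, under weaker hypotheses.
We place the Hecke and KLR generators in one algebra where no braid
relations hold. A single calculation then shows that the two sets of braid
relations fail by the same amount, up to a unit. The argument needs no
representation theory, and no basis theorem for Hecke or KLR algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov and Lauda~\cite{KL} and Rouquier~\cite{Rouquier} attached to a
quiver a family of graded algebras, now called quiver Hecke algebras or KLR
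algebras. In type~$A$, their cyclotomic quotients over a field were
identified with cyclotomic Hecke algebras by Brundan and
Kleshchev~\cite{BK} and by Rouquier. This identification breaks down over
rings such as $\Z_{(p)}$. Hu and Mathas~\cite[Theorem~A]{HM} discovered
that it can be restored by deforming the KLR relations. The purpose of this
paper is to prove their theorem by elementary means.

Let $n,\ell\ge1$ and $e\ge2$ be integers, let
$\kappa_1,\dots,\kappa_\ell\in\Z$ and put $I=\Z/e\Z$. We regard $i\in I$ as
a set of integers and write $\hi$ for its least non-negative element. If
$j=i+1$ in~$I$ we write $i\to j$ and $j\leftarrow i$ when $e>2$, and
$i\rightleftarrows j$ when $e=2$. The symmetric group $\Sym_n$, with simple
transpositions $s_r=(r,r+1)$, acts on $I^n$ by $(w\cdot\bi)_{w(k)}=i_k$.

Let $\cO$ be a commutative ring and $t\in\cO^\times$. For $d\in\Z$ let
$[d]$ be the value at $v=t$ of the Laurent polynomial $(v^d-1)/(v-1)$, and
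for $a$ in any $\cO$-algebra set
\[ a\sh d=t^da+[d]. \]
Let $H$ be the cyclotomic Hecke algebra over~$\cO$ with Hecke parameter~$t$
and cyclotomic parameters $[\kappa_1],\dots,[\kappa_\ell]$; see
Definition~\ref{D:Hecke}.

\begin{MainTheorem}\label{Main}
Suppose that $[k]\in\cO^\times$ for all integers $k\notin e\Z$. Then $H$ is
isomorphic to the $\cO$-algebra $R$ that has generators $f_\bi$
\textup($\bi\in I^n$\textup), $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and
the following defining relations, in which $\rho=\hi_r-\hi_{r+1}$:
\begin{gather}
 \prod_{m\,:\,\kappa_m\in i_1}\bigl(y_1-[\kappa_m-\hi_1]\bigr)f_\bi=0,
   \tag{R1}\label{R1}\\
 f_\bi f_\bj=\delta_{\bi\bj}f_\bi,\qquad \sum_{\bi\in I^n}f_\bi=1,\qquad
 y_kf_\bi=f_\bi y_k,\qquad y_ky_l=y_ly_k,\tag{R2}\label{R2}\\
 \begin{gathered}
  \psi_rf_\bi=f_{s_r\cdot\bi}\psi_r,\qquad
  \psi_ry_k=y_k\psi_r\quad\text{if }k\ne r,r+1,\\
  (\psi_ry_{r+1}-y_r\psi_r)f_\bi=\delta_{i_ri_{r+1}}f_\bi
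      =(y_{r+1}\psi_r-\psi_ry_r)f_\bi,
 \end{gathered}\tag{R3}\label{R3}\\
 \psi_r^2f_\bi=\begin{cases}
   (y_r\sh{1+\rho}-y_{r+1})(y_{r+1}\sh{1-\rho}-y_r)f_\bi,
        &\text{if }i_r\rightleftarrows i_{r+1},\\
   (y_r\sh{1+\rho}-y_{r+1})f_\bi,&\text{if }i_r\to i_{r+1},\\
   (y_{r+1}\sh{1-\rho}-y_r)f_\bi,&\text{if }i_r\leftarrow i_{r+1},\\
   0,&\text{if }i_r=i_{r+1},\\
   f_\bi,&\text{otherwise},
 \end{cases}\tag{R4}\label{R4}\\
 \psi_r\psi_k=\psi_k\psi_r\quad\text{if }|r-k|>1,\tag{R5}\label{R5}
\end{gather}
\begin{multline}\tag{R6}\label{R6}
 (\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})f_\bi\\
 =\begin{cases}
   (y_r\sh{1+\rho}+y_{r+2}\sh{1+\rho}-y_{r+1}\sh{1+\rho}
      -y_{r+1}\sh{1-\rho})f_\bi,
        &\text{if }i_{r+2}=i_r\rightleftarrows i_{r+1},\\
   -t^{1+\rho}f_\bi,&\text{if }i_{r+2}=i_r\to i_{r+1},\\
   f_\bi,&\text{if }i_{r+2}=i_r\leftarrow i_{r+1},\\
   0,&\text{otherwise}.
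 \end{cases}
\end{multline}
\end{MainTheorem}

Hu and Mathas assume that $(\cO,t)$ is an \emph{$e$-idempotent subring} of a
field \cite[\S4.1]{HM}. This includes the hypothesis above. They also
require a separation condition, conditions on the differences
$\kappa_m-\kappa_{m+1}$, and that $[e]$ lie in the Jacobson radical
of~$\cO$. None of these is needed here. Taking $\cO=\Z_{(p)}$, $t=1$, $e=p$,
$\ell=1$ and $\kappa_1=0$ gives their presentation of $\Z_{(p)}\Sym_n$. The
undeformed theorem is also a special case.

\begin{Corollary}\label{C:BK}
Suppose, in addition, that $[e]=0$ in~$\cO$. Then $H$ is isomorphic to the
cyclotomic KLR algebra over~$\cO$ of the cyclic quiver on~$I$, with weight
$\Lambda=\sum_m\Lambda_{\kappa_m+e\Z}$.
\end{Corollary}

Over a field this is the Brundan--Kleshchev theorem for finite~$e$. It
applies equally to $\cO=\Z[t]$ when $t$ is a complex root of unity of prime
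order~$e$.

The proof in \cite{HM} first develops the theory of seminormal bases. It
checks the relations on such a basis, with five cases for~\eqref{R6}, to
obtain a surjection $R\to H$. Injectivity comes from Nakayama's lemma and
the dimension formula \cite[Theorem~4.20]{BK:Decomp}, which rests on a
categorification theorem.

Shorter arguments are known for the undeformed theorem over a field.
Rouquier \cite[\S3.2]{Rouquier} matches faithful polynomial representations
of localised affine Hecke and KLR algebras. This method is developed by
Maksimau \cite[Appendix~B]{Maksimau} and by Webster~\cite{Webster}, who also
treats a different deformation in characteristic zero. It depends on the
basis theorems for both affine algebras. The closest argument to ours is
that of Kong and Li~\cite{KongLi}, who realise the two cyclotomic algebras
as the same quotient of an algebra with localised coefficients. They start
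from the Bernstein basis, the centre and the intertwiners of the affine
Hecke algebra~\cite{Lusztig}, use several lemmas of~\cite{BK}, and construct
a KLR basis indexed by~$\Sym_n$.

We keep the localisation and the common quotient from these papers, and the
change of generators from~\cite{HM}. Like Kostant and Kumar~\cite{KK}, we
compute in a skew group algebra over rational functions. The simplification
comes from two further steps. First, we write the two presentations in a
common form, so that each calculation is done only once. Secondly, we
replace $\Sym_n$ by the free product of $n-1$ groups of order two. In this
group reduced words are unique, so the presentation of the common algebra
can be read off directly. The braid relations are false in this algebra,
but we show that
\[
 T_rT_{r+1}T_r-T_{r+1}T_rT_{r+1}
 =\bigl(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}
    -\text{correction}\bigr)\cdot\text{unit},
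\]
where the correction is the one in~\eqref{R6}. Hence imposing either set of
braid relations imposes the other. The resulting proof uses no result from
the papers above: its only tool is the Chinese remainder theorem.

Section~\ref{S:Algebras} puts the relations in their common form and finds
polynomials that annihilate the commuting generators.
Section~\ref{S:Idempotents} uses these polynomials to map a ring of rational
functions to both $H$ and~$R$. Section~\ref{S:Braid} compares the braid
relations and proves Theorem~\ref{Main}.

\section{Cyclotomic Hecke and quiver Hecke algebras}\label{S:Algebras}

This section sets up a notation in which $H$ and $R$ can be handled
together. The hypothesis of Theorem~\ref{Main} is in force from now on.

\subsection{Cyclotomic Hecke algebras}
We use the presentation from \cite[\S2.2]{HM}, which allows $t=1$.

\begin{Definition}\label{D:Hecke}
The \textbf{cyclotomic Hecke algebra} $H$ is the $\cO$-algebra generated by
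commuting elements $L_1,\dots,L_n$ and by $T_1,\dots,T_{n-1}$, with
relations
\begin{gather*}
 \prod_{m=1}^\ell(L_1-[\kappa_m])=0,\qquad (T_r+1)(T_r-t)=0,\\
 L_{r+1}(T_r-t+1)=T_rL_r+1,\qquad
 T_rL_k=L_kT_r\quad\text{if }k\ne r,r+1,\\
 T_rT_{r+1}T_r=T_{r+1}T_rT_{r+1},\qquad
 T_rT_k=T_kT_r\quad\text{if }|r-k|>1.
\end{gather*}
\end{Definition}

Since $T_r(T_r-t+1)=t$, multiplying the third relation by $T_r-t+1$ on the
left and by $t^{-1}T_r$ on the right gives
\begin{equation}\label{E:Opposite}
 (T_r-t+1)L_{r+1}=L_rT_r+1.
\end{equation}

Presentations commute with base change. So $H$ and $R$ are obtained, via
$v\mapsto t$, from the corresponding algebras over the subring of
$\mathbb Q(v)$ generated by $v^{\pm1}$ and the elements $(v-1)/(v^k-1)$ with
$k\notin e\Z$. It suffices to prove Theorem~\ref{Main} over this ring, so
\emph{we assume that $\cO$ is an integral domain}.

We often use the identities
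\[
 (a\sh c)\sh d=a\sh{c+d},\qquad [c]\sh d=[c+d],\qquad
 a\sh d-b\sh d=t^d(a-b).
\]
In particular, $[c]-[d]=t^d[c-d]$ is a unit if $c\not\equiv d\pmod e$.

\subsection{A common form for the relations}\label{S:Common}
For $i,j\in I$ define polynomials
\begin{align*}
 G_{ij}(u,v)&=\begin{cases}v\sh{1+\hj-\hi}-u,&\text{if }i=j+1,\\
                          1,&\text{otherwise},\end{cases}\\
 Q_{ij}(u,v)&=(1-\delta_{ij})\,G_{ij}(u,v)\,G_{ji}(v,u).
\end{align*}
Note that $Q_{ij}(u,v)=Q_{ji}(v,u)$, and that $1+\hj-\hi\in\{0,e\}$ if
$i=j+1$.

Throughout, $B$ denotes either $H$ or~$R$. Accordingly, for $k\ne l$, the
following symbols have two readings.
\[
 \renewcommand\arraystretch{1.4}
 \begin{array}{c|ccccc}
  B & X_r & x_k & \lambda & \eps_{kl} & q_{kl}\\\hline
  H & T_r & L_k & t-1 & 1 & t\\
  R & \psi_r & y_k & 0 & \sum_{\bi}\delta_{i_ki_l}f_\bi
       & \sum_\bi Q_{i_ki_l}(y_k,y_l)f_\bi
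 \end{array}
\]
Set $z_{kl}=\eps_{kl}(1+\lambda x_l)=\eps_{kl}+\lambda x_l$. We shorten the
double subscript $r,r+1$ to~$r$. By the defining relations
and~\eqref{E:Opposite}, in both algebras $X_r$ commutes with $\eps_r$ and
with $x_k$ for $k\ne r,r+1$, and
\begin{equation}\label{E:RankOne}
 X_rx_{r+1}-x_rX_r=z_r=x_{r+1}X_r-X_rx_r,\qquad X_r^2=\lambda X_r+q_r.
\end{equation}
The cases in \eqref{R6} can also be combined, as in
\cite[\S3.2]{Rouquier}.

\begin{Lemma}\label{L:Correction}
Suppose that $\bi\in I^n$ and let $Q=Q_{i_ri_{r+1}}$. Then the right-hand
side of~\eqref{R6} is $\delta_{i_ri_{r+2}}f_\bi$ times the value at
$(u,v,w)=(y_r,y_{r+1},y_{r+2})$ of the polynomial
$\bigl(Q(u,v)-Q(w,v)\bigr)/(w-u)$.
\end{Lemma}

\begin{proof}
Unless $i_r\rightleftarrows i_{r+1}$, the polynomial $Q$ has degree at most
one in~$u$, and the quotient is minus the coefficient of~$u$, as required.
If $i_r\rightleftarrows i_{r+1}$ then $\{1+\rho,1-\rho\}=\{0,2\}$ and the
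quotient is
\[
 (u\sh{1+\rho}-v)+t^{1+\rho}(w-v\sh{1-\rho})
   =u\sh{1+\rho}+w\sh{1+\rho}-v-v\sh2.\qedhere
\]
\end{proof}

\subsection{Intertwiners and eigenvalues}
For a finite multiset $C$ of integers let $p_C(u)=\prod_{c\in C}(u-[c])$.
Set $Z=\Z$ if $B=H$, and $Z=e\Z$ if $B=R$. As in \cite[Lemma~2.1]{BK} and
\cite[\S4.4]{HM}, we pass from $x_r$ to $x_{r+1}$ using an intertwiner.

\begin{Lemma}\label{L:Eigenvalues}
There is a finite multiset $C$ of elements of~$Z$ such that $p_C(x_k)=0$
in~$B$, for $1\le k\le n$.
\end{Lemma}

\begin{proof}
It is enough to find a multiset for each~$k$ and take their union. For $k=1$
the cyclotomic relations provide one. Suppose that $p_C(x_r)=0$, where
$r<n$.

Put $\alpha=x_{r+1}-x_r$, $z=z_r$ and
$z'=\eps_r+\lambda x_r=z-\lambda\alpha$. By~\eqref{E:RankOne}, the element
$\phi=X_r\alpha-z=z-\alpha X_r$ satisfies
\begin{gather*}
 \phi x_r=(x_{r+1}X_r-z)\alpha-zx_r=x_{r+1}\phi,\\
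 \phi x_{r+1}=(x_rX_r+z)\alpha-zx_{r+1}=x_r\phi,
\end{gather*}
and $\phi X_r=z'X_r-q_r\alpha$. Hence $\phi z=z'\phi$ and
$\phi^2=\phi X_r\alpha-z'\phi=zz'-q_r\alpha^2$. Explicitly,
\[
 \phi^2=\begin{cases}
   (L_{r+1}\sh1-L_r)(L_r\sh1-L_{r+1}),&\text{if }B=H,\\
   \eps_r-q_r(y_{r+1}-y_r)^2,&\text{if }B=R.
 \end{cases}
\]
Let $f=1$ if $B=H$, and let $f$ be any $f_\bi$ if $B=R$. As
$x_r\sh d-x_{r+1}=-t^d(x_{r+1}\sh{-d}-x_r)$, the element $\phi^2f$ is, up to
a unit of~$\cO$, equal to $f$ times a possibly empty product of factors
$x_{r+1}\sh d-x_r$ with $d\in Z$. In the commutative subalgebra generated by
$x_r$ and~$x_{r+1}$, such a factor divides
\[
 p_C(x_{r+1}\sh d)-p_C(x_r)=t^{d|C|}\,p_{C-d}(x_{r+1}).
\]
Now $p_C(x_{r+1})\phi^2f=\phi\,p_C(x_r)\,\phi f=0$. Replacing each linear
factor of $\phi^2f$ by its multiple $p_{C-d}(x_{r+1})$ gives
$p_{C'}(x_{r+1})f=0$ for some multiset $C'$ in~$Z$. The idempotents $f$ sum
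to~$1$, so the union of these multisets works for~$x_{r+1}$.
\end{proof}

\section{Residue idempotents}\label{S:Idempotents}

The change of generators between $H$ and $R$ involves idempotents and
denominators. In this section we collect these in a commutative ring~$P$
that maps to both algebras.

\subsection{A ring of rational functions}
Let $\cO[L]$ be the polynomial ring in indeterminates $L_1,\dots,L_n$, and
let $K$ be its field of fractions. For $\bi\in I^n$ let $S_\bi$ be the
multiplicative set of all $g\in\cO[L]$ such that
$g([c_1],\dots,[c_n])\in\cO^\times$ whenever $c_1\in i_1,\dots,c_n\in i_n$.
For example,
\begin{equation}\label{E:Units}
 L_k-[c]\in S_\bi\ \text{ if }c\notin i_k,\qquad
 L_l\sh d-L_k\in S_\bi\ \text{ if }i_k\ne i_l+d.
\end{equation}
Define
\[
 P_\bi=S_\bi^{-1}\cO[L],\qquad
 P=\prod_{\bi\in I^n}P_\bi\ \subseteq\ F=\prod_{\bi\in I^n}K,
\]
and embed $\cO[L]$ diagonally in~$P$. Let $f_\bi\in P$ be the identity of the
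factor~$P_\bi$ and set $y_k=\sum_\bi L_k\sh{-\hi_k}f_\bi\in P$. Then
\begin{equation}\label{E:L}
 L_k=\sum_{\bi\in I^n}y_k\sh{\hi_k}f_\bi,
\end{equation}
and we use this formula to define $L_k$ in~$R$ as well. The group $\Sym_n$
acts on $F$ by $w(L_k)=L_{w(k)}$ and $w(f_\bi)=f_{w\cdot\bi}$. This action
preserves~$P$, and $w(y_k)=y_{w(k)}$.

\begin{Lemma}\label{L:Evaluation}
There exist an $\cO$-algebra homomorphism $P\to B$, $g\mapsto\bar g$, and a
polynomial $p\in\cO[u]$ such that:
\begin{enumerate}
\item[(a)] $\bar L_k=L_k$ and, if $B=R$, also $\bar y_k=y_k$ and
  $\bar f_\bi=f_\bi$;
\item[(b)] $p(L_k)=0$ in $B$ for all $k$, and $P=\cO[L]+\sum_kp(L_k)P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $C$ from Lemma~\ref{L:Eigenvalues}. For $i\in I$ let $C_i$ be the part
of~$C$ that lies in~$i$ if $B=H$, and let $C_i=C+\hi$ if $B=R$. Set
$p_i=p_{C_i}$ and $p=\prod_ip_i$. If $B=R$ then $p_{i_k}(L_k)f_\bi=0$
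by~\eqref{E:L}. So $p(L_k)=0$ in~$B$ in both cases.

Consider the ideals $J=(p(L_1),\dots,p(L_n))$ and
$J_\bi=(p_{i_1}(L_1),\dots,p_{i_n}(L_n))$ of $\cO[L]$. We claim that there
are natural isomorphisms
\begin{equation}\label{E:CRT}
 \cO[L]/J\ \cong\ \prod_{\bi\in I^n}\cO[L]/J_\bi\ \cong\ P/JP.
\end{equation}
The elements of $C_i$ lie in~$i$, so the $p_i$ are pairwise comaximal. The
Chinese remainder theorem, applied in each variable, gives the first
isomorphism. A maximal ideal containing~$J_\bi$ contains, for each~$k$, an
element $L_k-[c_k]$ with $c_k\in i_k$, so it does not meet~$S_\bi$. Hence
$S_\bi$ consists of units modulo~$J_\bi$, and
$\cO[L]/J_\bi=P_\bi/J_\bi P_\bi$. Finally, $J_\bi P_\bi=JP_\bi$
by~\eqref{E:Units}. This proves the claim, and~(b) follows.

For (a), compose $P\to P/JP$ with the map $g\mapsto g(L)$ from the left-hand
ring in~\eqref{E:CRT} if $B=H$, and with the map
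$(g_\bi)_\bi\mapsto\sum_\bi g_\bi(L)f_\bi$ from the middle ring if $B=R$.
\end{proof}

\subsection{Divided differences}
In either reading, the formulas of \S\ref{S:Common} also define elements
$x_k$, $\eps_{kl}$, $q_{kl}$ and $z_{kl}$ of~$P$, which map to their
namesakes in~$B$. In~$F$ set
\[
 b_{kl}=\frac{z_{kl}}{x_l-x_k}\qquad\text{and}\qquad
 \partial_r(g)=b_r\bigl(g-s_r(g)\bigr).
\]

\begin{Lemma}\label{L:Commute}
Suppose that $g\in P$ and $1\le r<n$. Then $\partial_r(g)\in P$ and, in~$B$,
\[ X_r\,\bar g=\overline{s_r(g)}\,X_r+\overline{\partial_r(g)}. \]
\end{Lemma}

\begin{proof}
If $i_r\ne i_{r+1}$ then $b_rf_\bi\in P$ by~\eqref{E:Units}. If
$i_r=i_{r+1}$, and $g$ has $\bi$-component $h/m$ with $m\in S_\bi$, then
$g-s_r(g)$ has $\bi$-component $\bigl(h\,s_r(m)-m\,s_r(h)\bigr)/m\,s_r(m)$.
The denominator is in~$S_\bi$. The numerator is divisible by $L_{r+1}-L_r$,
which is the $\bi$-component of $x_{r+1}-x_r$ up to a power of~$t$. Hence
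$\partial_r(g)\in P$.

The $\cO$-linear map
$E(g)=X_r\bar g-\overline{s_r(g)}X_r-\overline{\partial_r(g)}$ satisfies
\[ E(gh)=E(g)\,\bar h+\overline{s_r(g)}\,E(h), \]
so its kernel is a subalgebra of~$P$. By \S\ref{S:Common}, the kernel
contains every~$x_k$. If $B=R$ it contains every $f_\bi$ too,
by~\eqref{R3}, because $\partial_r(f_\bi)=0$. So in both cases it
contains~$\cO[L]$. Therefore
$E(p(L_k)h)=p(L_{s_r(k)})E(h)=0$ for all $h\in P$, and $E=0$ by
Lemma~\ref{L:Evaluation}(b).
\end{proof}

\section{Hecke algebras without braid relations}\label{S:Braid}

This section constructs an algebra $A$ that contains both sets of
generators, and shows that $H$ and $R$ are the same quotient of~$A$.

\subsection{Two sets of generators}
Let $W=\langle\sigma_1,\dots,\sigma_{n-1}\mid\sigma_r^2=1\rangle$. Each
element of~$W$ is represented by exactly one \textbf{reduced word}, that is,
a word in which adjacent letters differ. Let $W$ act on $F$ through
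$\sigma_r\mapsto s_r$, and form the skew group algebra
\[
 F\rtimes W=\bigoplus_{w\in W}wF,\qquad
 g\,\sigma_r=\sigma_r\,s_r(g)\quad\text{for }g\in F.
\]
When both readings of a symbol are needed we mark them with superscripts $H$
and~$R$. Define units $a_{kl}$ of $F$ by
\[
 a^H_{kl}=b^H_{kl}+1=\frac{L_l\sh1-L_k}{L_l-L_k},\qquad
 a^R_{kl}=b^R_{kl}-\sum_{\bi\,:\,i_k\ne i_l}G_{i_ki_l}(y_k,y_l)f_\bi.
\]
In both readings $\Sym_n$ acts on the $a_{kl}$ and the $b_{kl}$ by permuting
subscripts, and the definitions give
\begin{equation}\label{E:ab}
 b_{kl}+b_{lk}=\lambda,\qquad a_{kl}a_{lk}=q_{kl}+b_{kl}b_{lk}.
\end{equation}

\begin{Definition}
For $1\le r<n$ let $X_r=b_r+\sigma_ra_r\in F\rtimes W$. As before, the two
readings of $X_r$ are called $T_r$ and~$\psi_r$.
\end{Definition}

With $s_r$ in place of $\sigma_r$ these are, up to conventions, the
operators of the polynomial representations in \cite{KL,Rouquier}. We have
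$(X_r-b_r)g=s_r(g)(X_r-b_r)$ and
$X_r^2=b_r^2+\lambda\sigma_ra_r+a_ra_{r+1,r}$. So, by~\eqref{E:ab},
\begin{equation}\label{E:A}
 X_rg=s_r(g)X_r+\partial_r(g)\quad\text{for }g\in P,\qquad
 X_r^2=\lambda X_r+q_r.
\end{equation}

\begin{Lemma}\label{L:Change}
The elements $\theta_{kl}=a^H_{kl}/a^R_{kl}$ are units of~$P$, and
$T_r-\psi_r\theta_r\in P$.
\end{Lemma}

\begin{proof}
Put $M=L_l\sh1-L_k$ and $\alpha=L_l-L_k$, so that $a^H_{kl}=M/\alpha$. The
$\bi$-components of $a^R_{kl}$ and $\theta_{kl}$ are as follows.
\[
 \renewcommand\arraystretch{1.4}
 \begin{array}{c|ccc}
   & i_k=i_l & i_k=i_l+1 & \text{otherwise}\\\hline
  a^R_{kl} & t^{\hi_k}/\alpha & -t^{-\hi_k}M & -1\\
  \theta_{kl} & t^{-\hi_k}M & -t^{\hi_k}/\alpha & -M/\alpha
 \end{array}
\]
By \eqref{E:Units}, each entry of the last row is a unit of~$P_\bi$. The
element $T_r-\psi_r\theta_r=b^H_r-b^R_r\theta_r$ has $\bi$-component
$b_r^H-a_r^H=-1$ if $i_r=i_{r+1}$. Otherwise its $\bi$-component is that
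of~$b^H_r$, which lies in~$P_\bi$ by~\eqref{E:Units}.
\end{proof}

Let $A$ be the subalgebra of $F\rtimes W$ generated by $P$ and
$X_1,\dots,X_{n-1}$. By Lemma~\ref{L:Change}, $A$ is the same algebra in
both readings.

\begin{Lemma}\label{L:Extend}
The map $g\mapsto\bar g$ extends to a homomorphism $\pi\colon A\to B$ with
$\pi(X_r)=X_r$, for $1\le r<n$.
\end{Lemma}

\begin{proof}
Let $\tilde A$ be the $\cO$-algebra generated by the algebra $P$ and symbols
$X_r$, subject to~\eqref{E:A}. It maps to $B$ by Lemma~\ref{L:Commute}
and~\eqref{E:RankOne}, so it suffices to show that the surjection
$\tilde A\to A$ is injective.

If $w\in W$ has reduced word $\sigma_{r_1}\cdots\sigma_{r_m}$ let
$X_w=X_{r_1}\cdots X_{r_m}$. Modulo products with fewer factors~$X_r$, the
relations~\eqref{E:A} move elements of~$P$ to the right and remove any word
that contains some~$X_r^2$. By induction, $\tilde A=\sum_wX_wP$. The image of
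$X_w$ in $F\rtimes W$ is $w$ times a unit of~$F$, plus terms involving only
shorter elements of~$W$. Hence these images are right linearly independent
over~$F$, and so $\tilde A\cong A$.
\end{proof}

\subsection{Braid defects}
For $1\le r<n-1$ define the \textbf{braid defect}
\[
 \Delta_r=X_rX_{r+1}X_r-X_{r+1}X_rX_{r+1}-b_{r,r+2}\,(q_r-q_{r+1}).
\]
In the reading $H$ the last term is zero. In the reading $R$,
Lemma~\ref{L:Correction} and the symmetry $Q_{ij}(u,v)=Q_{ji}(v,u)$ show that
$b_{r,r+2}(q_r-q_{r+1})f_\bi$ is the right-hand side of~\eqref{R6}. So in
both cases $\Delta_r\in A$, and the braid relation of length three in~$B$
reads $\Delta_r=0$. The next calculation is the heart of the proof.

\begin{Proposition}\label{P:Defect}
In both readings,
\begin{align*}
 X_rX_k-X_kX_r&=(\sigma_r\sigma_k-\sigma_k\sigma_r)\,a_ra_k
    \qquad\text{if }|r-k|>1,\\
 \Delta_r&=(\sigma_r\sigma_{r+1}\sigma_r-\sigma_{r+1}\sigma_r\sigma_{r+1})
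    \,a_r\,a_{r,r+2}\,a_{r+1}.
\end{align*}
\end{Proposition}

\begin{proof}
The first formula holds because $\sigma_r$ commutes with $a_k$ and~$b_k$, and
$\sigma_k$ with $a_r$ and~$b_r$. For the second, write $1,2,3$ for
$r,r+1,r+2$. Moving all coefficients to the right,
\begin{align*}
 X_1X_2X_1={}&\sigma_1\sigma_2\sigma_1\,a_{12}a_{13}a_{23}
    +\sigma_1\sigma_2\,a_{13}a_{23}b_{12}
    +\sigma_2\sigma_1\,a_{12}a_{13}b_{23}\\
  &+\sigma_1a_{12}(b_{12}b_{23}+b_{21}b_{13})+\sigma_2a_{23}b_{12}b_{13}
    +b_{12}^2b_{23}+a_{12}a_{21}b_{13},\\
 X_2X_1X_2={}&\sigma_2\sigma_1\sigma_2\,a_{12}a_{13}a_{23}
    +\sigma_1\sigma_2\,a_{13}a_{23}b_{12}
    +\sigma_2\sigma_1\,a_{12}a_{13}b_{23}\\
  &+\sigma_1a_{12}b_{13}b_{23}+\sigma_2a_{23}(b_{12}b_{23}+b_{32}b_{13})
    +b_{12}b_{23}^2+a_{23}a_{32}b_{13}.
\end{align*}
We claim that
\begin{equation}\label{E:ThreeTerm}
 b_{12}b_{23}=b_{13}(b_{12}-b_{32})=b_{13}(b_{23}-b_{21}).
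\end{equation}
The second equality follows from \eqref{E:ab}. We check the first in each
component of~$F$. If $\eps_{12}$, $\eps_{13}$ and $\eps_{23}$ are not all~$1$
there, then at least two of them vanish and both sides are zero. Otherwise
\[
 b_{12}-b_{32}=\frac{(1+\lambda x_2)(x_3-x_1)}{(x_2-x_1)(x_3-x_2)},
\]
and multiplying by $b_{13}=(1+\lambda x_3)/(x_3-x_1)$ gives $b_{12}b_{23}$.

By \eqref{E:ThreeTerm}, the coefficients of $\sigma_1$ in the two expansions
agree, as do those of~$\sigma_2$. By \eqref{E:ab} and~\eqref{E:ThreeTerm},
the coefficients of~$1$ are $b_{12}b_{13}b_{23}+q_{12}b_{13}$ and
$b_{12}b_{13}b_{23}+q_{23}b_{13}$, respectively. Subtracting gives the
result.
\end{proof}

The factors in brackets do not depend on the reading. Since
$a^H_{kl}=a^R_{kl}\theta_{kl}$, we obtain the comparison promised in the
introduction.

\begin{Corollary}\label{C:Defect}
In $A$ we have $\Delta^H_r=\Delta^R_r\,\theta_r\theta_{r,r+2}\theta_{r+1}$
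and, if $|r-k|>1$,
\[ T_rT_k-T_kT_r=(\psi_r\psi_k-\psi_k\psi_r)\,\theta_r\theta_k. \]
\end{Corollary}

\subsection{The isomorphism theorem}
Let $N^B$ be the two-sided ideal of $A$ generated by the elements
$\Delta_r$, the elements $X_rX_k-X_kX_r$ with $|r-k|>1$, and the left-hand
sides of the cyclotomic relations of~$B$, viewed in~$P$. The next result
contains Theorem~\ref{Main}.

\begin{Theorem}
The ideals $N^H$ and $N^R$ are equal, and $H\cong A/N^H=A/N^R\cong R$ as
$\cO$-algebras.
\end{Theorem}

\begin{proof}
In $P_\bi$, the element $L_1-[\kappa_m]$ equals
$t^{\hi_1}(y_1-[\kappa_m-\hi_1])$, and it is a unit if $\kappa_m\notin i_1$.
So the cyclotomic relations of $H$ and of $R$ generate the same ideal
of~$P$. By Corollary~\ref{C:Defect} and Lemma~\ref{L:Change}, the remaining
generators of $N^H$ and $N^R$ agree up to units of~$P$. Hence $N^H=N^R$.
Call this ideal~$N$.

Each generator of $B$ has a namesake in $A/N$. These elements satisfy the
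cyclotomic and braid relations of~$B$ by the definition of~$N^B$. The other
relations of~$B$ hold already in~$A$: either they hold in~$P$, or they are
instances of~\eqref{E:A}, with $g=x_k$ or, for $B=R$, with $g=f_\bi$. So
there is a homomorphism $\iota\colon B\to A/N$ that sends each generator to
its namesake.

The map $\pi$ of Lemma~\ref{L:Extend} vanishes on~$N^B$, and the induced map
$A/N\to B$ is a left inverse to~$\iota$. Hence $\iota$ is injective. The
image of $\iota$ contains the classes of all $X_r$ and all~$L_k$. Since
$p(L_k)=0$ in~$B$, applying $\iota$ shows that $p(L_k)\in N$. By
Lemma~\ref{L:Evaluation}(b), the image of $\iota$ therefore contains the
image of~$P$. Hence $\iota$ is surjective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:BK}]
Theorem~\ref{Main} is now known over every ring that satisfies its
hypothesis. If $[e]=0$ then $t^e=1+(t-1)[e]=1$, so $[d]=0$ and $a\sh d=a$ for
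all $d\in e\Z$. The integers $\kappa_m-\hi_1$ and $1\pm\rho$ lie in $e\Z$
wherever they occur in \eqref{R1}--\eqref{R6}. So these relations become the
cyclotomic KLR relations, with the signs used in \cite[\S2.6]{HM}.
\end{proof}

\begin{Remark}
Our isomorphism is the one found by Hu and Mathas. Indeed, let
$M_r=1-L_r+tL_{r+1}$. Then $T_rL_r-L_rT_r=-\sigma_rM_r$ in~$A$, so the proof
of Lemma~\ref{L:Change} gives
\[
 \psi_rf_\bi=\begin{cases}
   (T_r+1)\,t^{\hi_r}M_r^{-1}f_\bi,&\text{if }i_r=i_{r+1},\\
   (T_rL_r-L_rT_r)\,t^{-\hi_r}f_\bi,&\text{if }i_r=i_{r+1}+1,\\
   (T_rL_r-L_rT_r)\,M_r^{-1}f_\bi,&\text{otherwise}.
 \end{cases}
\]
Together with $y_kf_\bi=t^{-\hi_k}(L_k-[\hi_k])f_\bi$, these are the formulas
of \cite[\S4.3]{HM}. By~\eqref{E:Units}, on a simultaneous eigenvector for
$L_1,\dots,L_n$ with eigenvalues $[c_1],\dots,[c_n]$, the idempotent $f_\bi$
acts as~$1$ if $c_k\in i_k$ for all~$k$, and as~$0$ otherwise. So, when $H$
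has a seminormal basis over the field of fractions of~$\cO$, the $f_\bi$ are
the residue idempotents of \cite[\S4.1]{HM}.
\end{Remark}

\begin{thebibliography}{10}

\bibitem{BK}
J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and
Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem{BK:Decomp}
J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for
cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009), 1883--1942.

\bibitem{HM}
J.~Hu and A.~Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke
algebras of type~$A$}, Math. Ann. \textbf{364} (2016), 1189--1254;
arXiv:1304.0906.

\bibitem{KL}
M.~Khovanov and A.~D. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups~I}, Represent. Theory \textbf{13} (2009),
309--347.

\bibitem{KongLi}
F.~Kong and Z.-W. Li, \emph{The Brundan--Kleshchev isomorphism revisited},
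2021, arXiv:2102.06473.

\bibitem{KK}
B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$
for a Kac--Moody group~$G$}, Adv. Math. \textbf{62} (1986), 187--237.

\bibitem{Lusztig}
G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer.
Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{Maksimau}
R.~Maksimau, \emph{Categorical representations and KLR algebras}, Algebra
Number Theory \textbf{12} (2018), 1887--1921.

\bibitem{Rouquier}
R.~Rouquier, \emph{$2$-Kac--Moody algebras}, 2008, arXiv:0812.5023.

\bibitem{Webster}
B.~Webster, \emph{On graded presentations of Hecke algebras and their
generalizations}, Algebr. Comb. \textbf{3} (2020), 1--38.

\end{thebibliography}

\end{document}
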